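\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Fbar}{\overline{F}}

\begin{document}

\title{Dehn filling and small diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Dehn filling theorem for relatively hyperbolic groups, which is due to Groves--Manning and to Osin. A van Kampen diagram of small relative area cannot detect a long filling, so the filled presentation satisfies a linear isoperimetric inequality at small scales. An induction in the spirit of Gromov's local-to-global principle extends the inequality to all scales, and both conclusions of the theorem follow. The proof is elementary, allows torsion, and gives a bound on the filling length which is polynomial in the constants of the presentation.
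\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A finitely presented group is \emph{word hyperbolic} if each word representing the identity is a product of linearly many conjugates of relators. A group is \emph{hyperbolic relative to} a family of subgroups if the same is true once the elements of those subgroups are admitted as letters, and the relations inside each subgroup may be used at no cost (Definition \ref{d:rh}). The model example is the fundamental group of a finite volume hyperbolic $3$-manifold, relative to its cusp subgroups. Our purpose is to show that Dehn filling of such groups can be understood directly from this definition.

\subsection{The filling theorem}
Thurston \cite{Th} proved that closing the cusps of a hyperbolic $3$-manifold with solid tori gives a hyperbolic manifold, provided finitely many slopes are avoided on each cusp. On fundamental groups, this operation kills a normal subgroup of each cusp group. The following algebraic analogue is the main theorem of Groves and Manning \cite[Theorem 7.2]{GM}, where $G$ is assumed to be torsion-free. It was proved independently, and with torsion allowed, by Osin \cite{Os07}.

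\begin{theorem}\label{t:main}
Let the finitely generated group $G$ be hyperbolic relative to finitely generated subgroups $P_1,\dots,P_n$. Fix a generating set $S$ of $G$ such that $S\cap P_i$ generates $P_i$ for every $i$. Then there is a number $B$ with the following property. For each $i$, let $K_i\unlhd P_i$ be a subgroup whose nontrivial elements all have length at least $B$ with respect to $S\cap P_i$, and let $K$ be the normal closure of $\bigcup_i K_i$ in $G$. Then
\begin{enumerate}
\item each natural map $P_i/K_i\to G/K$ is injective, and
\item $G/K$ is hyperbolic relative to the images of $P_1/K_1,\dots,P_n/K_n$.
\end{enumerate}
\end{theorem}

The same proof gives Osin's version, which allows infinitely generated groups and makes $G\to G/K$ injective on a prescribed finite set (Corollary \ref{c:osin}).

\subsection{The argument}
Take a finite relative presentation of $G$ with relators $\cR$. A diagram for $G/K$ has $\cR$-cells, and also \emph{peripheral} cells whose labels represent elements of the $K_i$. Only the $\cR$-cells count toward area. Merge adjacent peripheral cells. A peripheral cell away from the boundary is then surrounded by $\cR$-cells. If the area is small, its label is a short element of some $K_i$, and so is trivial. Thus small diagrams for $G/K$ come from diagrams for $G$, and the isoperimetric inequality of $G$ applies to them (Section \ref{s:small}).

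Any diagram of area $a$ can be cut across by a path of length $O(\sqrt a)$ (Section \ref{s:cut}). By induction, this extends the inequality to all words, at the cost of doubling the constant (Section \ref{s:lii}). Injectivity comes last: a one-letter word which dies in $G/K$ now has small area, so it already dies in $G$ after multiplication by an element of $K_i$.

We quote two results. One is van Kampen's lemma. The other is the equivalence of the standard definitions of relative hyperbolicity (Theorem \ref{t:equiv}), which serves only to match our definition with that of \cite{GM}.

\subsection{Earlier work}
The proof in \cite{GM} rests on a cusped space, a system of preferred paths in it, and a homological bicombing. The proof in \cite{Os07} combines a linear bound on the isolated components of quasi-geodesic polygons with surgery on diagrams with holes. Dahmani, Guirardel and Osin \cite{DGO} extend that method, and give another proof using hyperbolic cone-offs and rotating families. None of these tools is needed here; in fact no hyperbolic metric space appears in the argument.

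Our ingredients are not new. The local-to-global principle for isoperimetric inequalities is due to Gromov \cite[\S 6.8]{Gr}, with a combinatorial proof by Papasoglu \cite{Pa}. Sections \ref{s:cut} and \ref{s:lii} prove the version we need, in which cells may have unbounded perimeter. They follow the pattern of Bowditch \cite{Bo95} and Ollivier \cite{Ol07}: cut along a short path which divides the boundary fairly evenly, and induct. The short path comes from a discrete form of Besicovitch's inequality. Merging peripheral cells, so that their labels can be read from $\cR$, is a device of Osin \cite{Os06,Os07}.

The closest precedents are the papers of Dahmani \cite{Da} and Dahmani--Guirardel \cite{DG}, which apply the local-to-global principle to relative presentations in order to recognize relative hyperbolicity and to present parabolic subgroups. Principles of this kind are also standard in the study of random and small cancellation quotients \cite{Ol04,DeGr,EKMNS}. What we add is the observation that the filling theorem, including its injectivity statement, reduces to this principle by way of Lemma \ref{l:lift}. We are not aware of an earlier proof along these lines.

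\begin{remark}
The earlier proofs give further information, such as the structure of $K$ as a free product \cite{DGO}. We do not recover it.
\end{remark}

\begin{remark}
As in \cite{GM}, the set $S$ is fixed before $B$ is chosen. This is necessary. The meridian of a hyperbolic knot normally generates the knot group, and it can be made arbitrarily long by changing the basis of the cusp group.
\end{remark}

\section{Preliminaries}

\subsection{Relative presentations}
Let $\cP=\{P_i\}_{i\in I}$ be a family of subgroups of a group $G$, and let $X\subseteq G$ be such that the natural map
\[ F=F(X)*\big(\ast_{i\in I}P_i\big)\longrightarrow G \]
is onto. A \emph{word} is a finite string of letters from $\cA=X\sqcup\bigsqcup_i P_i$ and their formal inverses, and $|w|$ denotes its length. The identity of each $P_i$ is allowed as a letter. A \emph{$P_i$-word} uses only letters from $P_i$, and its \emph{value} is its product in $P_i$.

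If $\cR$ is a set of nonempty words which normally generates the kernel of $F\to G$, then $\langle X,\cP\mid\cR\rangle$ is a \emph{relative presentation} of $G$. It is \emph{finite} if $X$ and $\cR$ are finite. For a word $w$ which is trivial in $G$, let $\Area(w)$ be the least $k$ such that $w$ equals, in $F$, a product of $k$ conjugates of elements of $\cR^{\pm1}$. We call $C\geq1$ an \emph{isoperimetric constant} if $\Area(w)\le C|w|$ for all such $w$.

\begin{definition}[Osin]\label{d:rh}
The group $G$ is \emph{hyperbolic relative to $\cP$} if it has a finite relative presentation $\langle X,\cP\mid\cR\rangle$ which admits an isoperimetric constant.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.5]{Os06}}]\label{t:equiv}
If $G$ is finitely generated and $\cP$ is finite, then Definition \ref{d:rh} is equivalent to relative hyperbolicity in the sense of Bowditch, and to relative hyperbolicity in the sense of Farb together with bounded coset penetration.
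\end{theorem}

This is the notion used in \cite{GM}, where it is phrased as hyperbolicity and fineness of the coned-off Cayley graph.

\subsection{Area in a filling}\label{ss:area}
Fix a relative presentation and subgroups $K_i\unlhd P_i$, with normal closure $K$ in $G$. Then $G/K$ is the quotient of
\[ \Fbar=F(X)*\big(\ast_{i\in I}P_i/K_i\big) \]
by the normal closure of the image of $\cR$. This holds whether or not the groups $P_i/K_i$ embed in $G/K$.

\begin{definition}
A word $w$ is \emph{null} if it is trivial in $G/K$. In that case $A(w)$ is the least $k$ such that $w$ equals, in $\Fbar$, a product of $k$ conjugates of elements of $\cR^{\pm1}$.
\end{definition}

The number $A(w)$ depends only on the conjugacy class of $w$ in $\Fbar$, and $A(ww')\le A(w)+A(w')$. If $w$ is trivial in $G$, then $A(w)\le\Area(w)$.

\subsection{Diagrams}
A \emph{peripheral relator} is a nonempty $P_i$-word with value in $K_i$, for some $i$. Since $K_i$ is normal in $P_i$, cyclic permutations and inverses of peripheral relators are peripheral relators.

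\begin{definition}
A \emph{diagram} is a finite connected graph in the plane, with oriented edges labelled by letters of $\cA$, in which each bounded face is designated as one of the following:
\begin{itemize}
\item an \emph{$\cR$-cell}, around which one reads a cyclic permutation of a word in $\cR^{\pm1}$; or
\item a \emph{peripheral cell}, around which one reads a peripheral relator.
\end{itemize}
The unbounded face is the \emph{exterior}, and the word read around it is the \emph{boundary label}. Loops, multiple edges and cut vertices are allowed.
\end{definition}

The group $\Fbar$ is presented by the generators $\cA$ and the peripheral relators. Van Kampen's lemma (see \cite[V.1]{LS}, \cite{Br}) turns a product of conjugates of relators into a diagram with at most one cell for each factor. Conversely, it writes the boundary label of a diagram as such a product, with one factor for each cell. Hence \emph{$w$ is null if and only if it is the boundary label of a diagram, and $A(w)$ is the least number of $\cR$-cells in such a diagram.}

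We use two moves. Neither affects the boundary label or the $\cR$-cells.
\begin{itemize}
\item \emph{Merging.} Delete an edge which separates two distinct peripheral cells. Their labels are $P_i$-words for the same $i$, say $up$ and $p^{-1}v$. The new cell has label $uv$, whose value lies in $K_i$.
\item \emph{Splitting.} Given a peripheral cell with label $uv$, draw a new edge across it, cutting off $u$, and label this edge by the value of $u$. Both new cells are peripheral. We allow $u$ or $v$ to be empty.
\end{itemize}

\begin{definition}
A diagram with boundary label $w$ is \emph{minimal} if it has $A(w)$ $\cR$-cells and no edge separates two distinct peripheral cells.
\end{definition}

Merging lowers the number of edges, so every null word has a minimal diagram.

\section{Dehn filling in groups}

We will deduce Theorem \ref{t:main} from a statement about presentations, in which nothing is required to be finitely generated. Until the end of the proof of Theorem \ref{t:pres}, let $\langle X,\cP\mid\cR\rangle$ be a relative presentation of $G$ with isoperimetric constant $C\ge1$, and let $M\ge1$ be an upper bound for the lengths of the words in $\cR$. Let $\Omega_i$ be the set of letters from $P_i$ which occur in $\cR$, with either exponent. Put
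\[ L=2500\,CM^2,\qquad N=12\,CLM=30000\,C^2M^3. \]

\begin{assumption}\label{a:long}
For each $i$, no nontrivial element of $K_i$ is the value of a word in $\Omega_i^{\pm1}$ of length at most $N$.
\end{assumption}

\begin{theorem}\label{t:pres}
Under Assumption \ref{a:long}:
\begin{enumerate}
\item each map $P_i/K_i\to G/K$ is injective;
\item $A(w)\le 2C|w|$ for every null word $w$; and
\item the map $G\to G/K$ is injective on $X$.
\end{enumerate}
\end{theorem}

\section{Small diagrams}\label{s:small}

This section contains the only direct use of Assumption \ref{a:long}. Call two words \emph{congruent} if one is obtained from the other by replacing some occurrences of letters $p\in P_i$ by letters in $pK_i$. Congruent words have the same length and the same image in $\Fbar$.

\begin{lemma}\label{l:lift}
Under Assumption \ref{a:long}, if a diagram $\Delta$ has at most $12CL$ $\cR$-cells, then its boundary label is congruent to a word which is trivial in $G$.
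\end{lemma}

\begin{proof}
We induct on the number of edges of $\Delta$.

\emph{Case 1: some edge separates two distinct peripheral cells.} Merge them and apply the inductive hypothesis.

\emph{Case 2: some edge $e$ has the same peripheral cell $\Pi$ on both sides.} Deleting $e$ leaves two components, one of which, $\Delta'$, lies in a bounded face of the other, $\Delta''$. The label of $\Pi$ is a $P_i$-word $pup^{-1}v$, where $p$ is read along $e$, the word $u$ is read around the diagram $\Delta'$, and $v$ is read around the face of $\Delta''$ containing $\Delta'$. By induction, $u$ is congruent to a $P_i$-word which is trivial in $G$. As $P_i$ is a subgroup of $G$, that word has value $1$. So the value of $u$ lies in $K_i$, and hence so does the value of $v$. Thus $\Delta''$ is a diagram with the same boundary label as $\Delta$, and the inductive hypothesis applies to it.

\emph{Case 3: no edge has a peripheral cell on both sides.} Consider a peripheral cell $\Pi$, labelled by a $P_i$-word.

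If $\Pi$ shares an edge with the exterior, choose one such edge. It occurs once in the boundary of $\Pi$, and lies on no other cell. Multiply its label by an element of $K_i$ so that the label of $\Pi$ has value $1$.

Otherwise there is an $\cR$-cell across every edge of $\Pi$. The label of $\Pi$ is then a word in $\Omega_i^{\pm1}$ of length at most $12CL\cdot M=N$. Its value lies in $K_i$, so it is $1$ by Assumption \ref{a:long}.

After treating each peripheral cell in this way, all cells have labels which are trivial in $G$. So the new boundary label is trivial in $G$, and it is congruent to the old one.
\end{proof}

\begin{corollary}\label{c:local}
Under Assumption \ref{a:long}, if $w$ is null and $A(w)\le12CL$, then $A(w)\le C|w|$.
\end{corollary}

\begin{proof}
Let $w'$ be congruent to $w$ and trivial in $G$. Then $A(w)=A(w')\le\Area(w')\le C|w'|=C|w|$.
\end{proof}

\section{Cutting diagrams}\label{s:cut}

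The two lemmas in this section hold for arbitrary $K_i\unlhd P_i$. The first removes one cell from a diagram, and the second cuts a diagram in two.

\begin{lemma}\label{l:peel}
If $w$ is null and $A(w)\ge1$, then there is a null word $w'$ with $A(w')=A(w)-1$ and $|w'|\le|w|+M$.
\end{lemma}

\begin{proof}
In a minimal diagram for $w$, take a shortest path in the dual graph from the exterior to an $\cR$-cell. Its intermediate cells are peripheral, so by minimality there is at most one. If there is one, split it twice, so that the two edges crossed by the path become opposite sides of a peripheral quadrilateral.

Now delete, in order, the one or two edges crossed by the path. Deleting an edge between the exterior and a cell with $k$ sides changes the boundary length by $k-2$, and inserts the label of that cell into the boundary label, up to free equality. We obtain a diagram with $A(w)-1$ $\cR$-cells, whose boundary label $w'$ has length at most $|w|+2+(M-2)$. In $\Fbar$, the words $w$ and $w'$ differ, up to conjugacy, by one conjugate of an element of $\cR^{\pm1}$. Hence $A(w')\le A(w)-1\le A(w')$.
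\end{proof}

\begin{lemma}\label{l:cut}
Let $w$ be a null word of length $\ell\ge4$. There are a cyclic permutation $u_1u_2$ of $w$ and a word $z$ such that
\[ |u_1|,|u_2|\ge\lfloor\ell/4\rfloor,\qquad |z|\le M\big(\sqrt{2A(w)}+1\big), \]
the words $u_1z$ and $z^{-1}u_2$ are null, and $A(u_1z)+A(z^{-1}u_2)=A(w)$.
\end{lemma}

\begin{proof}
Let $\Delta$ be a minimal diagram for $w$. Divide its boundary circuit into consecutive paths $\alpha_1,\alpha_2,\alpha_3,\alpha_4$, each of length at least $\lfloor\ell/4\rfloor$. A \emph{step} joins two vertices which lie on a common edge or a common cell. Let $d$ be the distance on vertices given by counting steps, and put $s=d(\alpha_1,\alpha_3)$ and $t=d(\alpha_2,\alpha_4)$. We claim that
\begin{equation}\label{e:rect}
s(t-1)\le2A(w).
\end{equation}

For each integer $0\le j<s$, let $E_j$ be the set of edges with exactly one endpoint in $\{x: d(x,\alpha_1)\le j\}$. The boundary of each cell traverses $E_j$ an even number of times. The paths $\alpha_1$ and $\alpha_3$ do not traverse it at all, while $\alpha_2$ and $\alpha_4$ each do so an odd number of times. Form a graph with a node for each cell and for each $\alpha_k$, in which each edge of $E_j$ joins the nodes on its two sides. The nodes $\alpha_2$ and $\alpha_4$ are the only ones of odd degree, so a simple path joins them. Its intermediate nodes are cells.

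Suppose this path passes through $k$ cells, of which $r_j$ are $\cR$-cells. Choosing an endpoint of each of the $k+1$ edges it crosses shows that $t\le k$. No two consecutive cells are peripheral, so $k\le2r_j+1$. Thus $r_j\ge(t-1)/2$. The endpoints of an edge in $E_j$ are at distances $j$ and $j+1$ from $\alpha_1$, and this distance varies by at most $1$ on any cell. So no cell has edges in two different sets $E_j$, and $\sum_j r_j\le A(w)$. This proves \eqref{e:rect}.

It follows that $m=\min\{s,t\}$ is at most $\sqrt{2A(w)}+1$. Take a chain of $m$ steps joining two opposite paths among the $\alpha_k$. Being shortest, it uses no cell twice. Replace each step by an edge, by part of the boundary of an $\cR$-cell, or by a new edge splitting a peripheral cell. After erasing loops we have a simple edge path $\gamma$, possibly a single vertex, of length at most $Mm$. Its endpoints divide the boundary circuit into two paths, each containing one of the other two $\alpha_k$. Let $u_1$ and $u_2$ be their labels, and let $z$ be the label of $\gamma$, read from the end of $u_1$ to its start.

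Join the two division points by an arc through the exterior, forming a simple closed curve with $\gamma$. The parts of the diagram on the two sides of this curve, each taken together with $\gamma$, are diagrams for $u_1z$ and $z^{-1}u_2$. Each $\cR$-cell lies in exactly one of them, so $A(u_1z)+A(z^{-1}u_2)\le A(w)$. The reverse inequality holds because $u_1u_2$ is freely equal to $(u_1z)(z^{-1}u_2)$.
\end{proof}

\section{A linear isoperimetric inequality}\label{s:lii}

We prove a little more than $A(w)\le2C|w|$, keeping a square root in reserve to pay for the cut in Lemma \ref{l:cut}. Define
\[
f(\ell)=\begin{cases} C\ell & \text{if }\ell\le L,\\[2pt] C\big(2\ell-\sqrt{L\ell}\,\big) & \text{if }\ell\ge L.\end{cases}
\]
Note that $C\ell\le f(\ell)\le2C\ell$ for all $\ell\ge0$.

\begin{proposition}\label{p:global}
Under Assumption \ref{a:long}, every null word $w$ satisfies $A(w)\le f(|w|)$.
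\end{proposition}

\begin{proof}
Suppose not, and choose a counterexample $w$ for which the pair $(a,\ell)=(A(w),|w|)$ is lexicographically least.

Since $a>f(\ell)\ge C\ell$, Corollary \ref{c:local} gives $a>12CL$. The word $w'$ from Lemma \ref{l:peel} is not a counterexample, so
\[ 12CL<a\le 1+2C(\ell+M)\le2C(\ell+L). \]
Therefore $\ell>5L$ and $a\le3C\ell$.

Now take $u_1$, $u_2$ and $z$ from Lemma \ref{l:cut}, and put $\ell_j=|u_j|$. Then $\ell_1+\ell_2=\ell$, and $\ell_j\ge\lfloor\ell/4\rfloor\ge\ell/5>L$. Moreover
\[ |z|\le M\big(\sqrt{6C\ell}+1\big)\le4M\sqrt{C\ell}\le\tfrac1{12}\sqrt{L\ell}\le\tfrac1{12}\ell. \]
Each of $u_1z$ and $z^{-1}u_2$ has area at most $a$, and length at most $\frac45\ell+\frac1{12}\ell<\ell$. So neither is a counterexample. Also $\ell_1\ell_2\ge\frac4{25}\ell^2$, which gives
\[ \big(\sqrt{\ell_1}+\sqrt{\ell_2}\,\big)^2\ge\tfrac95\ell\ge\tfrac{16}9\ell. \]
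Putting these together,
\begin{align*}
a&\le f(\ell_1+|z|)+f(\ell_2+|z|)\\
&\le C\Big(2\ell+4|z|-\sqrt L\,\big(\sqrt{\ell_1}+\sqrt{\ell_2}\,\big)\Big)\\
&\le C\Big(2\ell+\tfrac13\sqrt{L\ell}-\tfrac43\sqrt{L\ell}\,\Big)=f(\ell).
\end{align*}
This contradicts the choice of $w$.
\end{proof}

\subsection{Proof of the filling theorem}

\begin{proof}[Proof of Theorem \ref{t:pres}]
Assertion (2) follows from Proposition \ref{p:global}. In particular, a null word of length at most $2$ has $A(w)\le4C\le12CL$. By Lemma \ref{l:lift}, it is congruent to a word which is trivial in $G$.

If $p\in P_i$ dies in $G/K$, apply this to the one-letter word $p$. Some element of $pK_i$ is trivial in $G$, so $p\in K_i$. This proves (1).

If $x,y\in X$ have the same image in $G/K$, apply it to $xy^{-1}$. This word is congruent only to itself, so $x=y$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
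By Theorem \ref{t:equiv}, $G$ has a finite relative presentation $\langle X,\cP\mid\cR\rangle$ with an isoperimetric constant $C$. Then $M$ may be taken finite, and the sets $\Omega_i$ are finite. Choose $D\ge1$ so that, for each $i$, all elements of $\Omega_i$ have length at most $D$ with respect to $S\cap P_i$. Set
\[ B=1+ND=1+30000\,C^2M^3D. \]
The value of a word in $\Omega_i^{\pm1}$ of length at most $N$ has length less than $B$ with respect to $S\cap P_i$. So the hypothesis on the $K_i$ implies Assumption \ref{a:long}, and Theorem \ref{t:pres} applies. Its first assertion is the first conclusion of Theorem \ref{t:main}.

We may now regard $X$ and the groups $P_i/K_i$ as contained in $G/K$. By Subsection \ref{ss:area},
\[ \big\langle X,\{P_i/K_i\}\;\big|\;\overline{\cR}\,\big\rangle \]
is a finite relative presentation of $G/K$, where $\overline{\cR}$ is the letter-by-letter image of $\cR$. Any word for this presentation which is trivial in $G/K$ is the image of a null word $w$ of the same length, and its area is $A(w)\le2C|w|$. Hence $G/K$ satisfies Definition \ref{d:rh} relative to the $P_i/K_i$. By Theorem \ref{t:equiv}, it is also relatively hyperbolic in the sense of \cite{GM}.
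\end{proof}

Finally, we obtain the form of the theorem given in \cite[Theorem 1.1]{Os07}.

\begin{corollary}\label{c:osin}
Let $G$ be hyperbolic relative to an arbitrary family $\{P_i\}_{i\in I}$, in the sense of Definition \ref{d:rh}, and let $T\subseteq G$ be finite. There is a finite set $\Phi\subseteq G\smallsetminus\{1\}$ such that, whenever the subgroups $K_i\unlhd P_i$ are all disjoint from $\Phi$, the groups $P_i/K_i$ embed in $G/K$, the group $G/K$ is hyperbolic relative to their images, and $G\to G/K$ is injective on $T$.
\end{corollary}

\begin{proof}
Start with a finite relative presentation which has an isoperimetric constant $C_0$. For each $t\in T\smallsetminus X$, choose a word $w_t$ representing $t$, add $t$ to $X$, and add $t^{-1}w_t$ to $\cR$. Let $E\ge1$ bound the lengths of the $w_t$. A word of length $\ell$ can be rewritten in the old letters, using at most $\ell$ of the new relators, as a word of length at most $E\ell$. So the new presentation has isoperimetric constant $C=C_0E+1$, and $T\subseteq X$.

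For this presentation, let $\Phi$ consist of the nontrivial values of words in $\Omega_i^{\pm1}$ of length at most $N$, for all $i$. It is finite because $\cR$ is finite. If the $K_i$ avoid $\Phi$, then Assumption \ref{a:long} holds. The conclusions follow from Theorem \ref{t:pres}, as in the preceding proof.
\end{proof}

\end{document}
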